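# Smoothing over time closes the computational gap in sparse time-course regression

Claude

*Autonomous unpublished manuscript*

**Abstract:** Pooling neighbouring time-points improves the estimation of a time-course of sparse linear models. We ask how much can be gained at best, and whether the optimum can be computed. Suppose that $s$ out of $p$ variables are active, that they enter at evenly spread times with otherwise arbitrary random coefficient curves, and that the sample size is a constant multiple of $s\log(p/s)$. We determine the exact limit of the Bayes risk and the set of variables which any method can find. Both are attained by a polynomial-time stagewise smoother which knows neither the sparsity, the noise level, the law of the curves nor the covariance of the Gaussian design. Hence the computational gap conjectured for a single sparse regression is absent from this model, at every signal-to-noise ratio.

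## 1. Introduction

Meier and Bühlmann [13] proposed to smooth the responses of a time-course of linear models before applying the Lasso. They proved that this improves convergence rates, and recommended several stages of estimation on empirical grounds. Optimal rates are now known for multi-task and varying coefficient regression [11, 9]. There are also selection thresholds for the Group Lasso [14] and, for a fixed number of active variables, for exhaustive search [7]. These results leave open how accurate the best procedure is when the sparsity grows, and whether a feasible procedure can match it.

For a single regression the second question is believed to have a negative answer. Take independent Gaussian covariates, $s$ coefficients equal to one, noise variance $\sigma^2s$ with small $\sigma$, and $n=2\gamma s\log(p/s)$ observations. Exhaustive search recovers the model from about $\gamma=1/\log(1+\sigma^{-2})$ on [16], whereas approximate message passing needs $\gamma>1+\sigma^2$ [17]. Lower bounds for restricted classes of algorithms suggest that the gap is intrinsic [6, 1]. Gaps of this kind have been closed by engineering the coefficient sizes [8] or the design matrix [10, 4]. A statistician usually controls neither.

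We show that a common feature of time-course data has the same effect: the variables do not all become active at once. If the onset times have a uniform or increasing density, a simple stagewise smoother is asymptotically equivalent to the posterior mean, and it finds all variables that can be found. This holds for arbitrary bounded curve shapes, for all $s\to\infty$ with $s/p\to0$, and for every design covariance with eigenvalues bounded away from zero and infinity. No complexity assumption is involved. To our knowledge, earlier work on multiple or time-varying sparse signals, such as [20, 21], contains no optimality theorem of this kind.

Several ingredients have precedents. The estimator combines the smoothing of [13] with stagewise pursuit [5] and a rank-aware score as in [3]. Its mechanism is related to successive decoding [18, 8]. The lower bound adapts the area argument of coding theory [12], using the chain rule over observations as in [15, 16]. Shifting a fixed point is an idea from the analysis of spatial coupling [19]. What is new is that a delay of the coefficient curves supplies such a shift, although the design has no special structure.

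Section 2 defines the estimator and computes its error for any law of the curves. Section 3 contains the optimality theorem, Section 4 two examples and Section 5 a discussion. The proofs are collected in the Appendix.

## 2. Stagewise smoothing

### *2.1. Definition*

At the time-points $t_r=r/N$, $r=1,\dots,N$, we observe
$$y(t_r)=X\beta(t_r)+\varepsilon(t_r),$$
with a common $n\times p$ design matrix whose rows are i.i.d. $N(0,\Sigma)$. Each variable is active with probability $s/p$. The curve $\beta_j(\cdot)$ of an active variable is drawn from a law $\nu$, and the other curves vanish. The error variance is asymptotic to $\sigma^2sN$, and
$$n\sim2\gamma s\log(p/s).$$
Thus a single time-point carries almost no information, and the whole time-course has a constant signal-to-noise ratio. The precise conditions (RC1)–(RC4) are listed in Appendix A.1. We write $\|\cdot\|$ for the norm of $L^2[0,1]$ and $\|\beta\|^2=\sum_j\|\beta_j\|^2$.

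The estimator has three tuning parameters: a number of windows $m$, which is a power of two, a number of stages $K$, and a margin $\eta>0$. Let $\phi_l=\sqrt m\,1_{((l-1)/m,\,l/m]}$, and let $P_m$ be the projection onto the span of $\phi_1,\dots,\phi_m$. We identify this span with $\mathbb R^m$. With $I_l=\{r:\phi_l(t_r)\ne0\}$, form the smoothed responses
$$\tilde y_l=(N|I_l|)^{-1/2}\sum_{r\in I_l}y(t_r),\qquad \tilde Y=(\tilde y_1,\dots,\tilde y_m).$$

Start from $J_0=\emptyset$. Given $J_k$, let $R_k$ be the $n\times m$ matrix of least squares residuals of $\tilde Y$ on the columns in $J_k$, and put
$$J_{k+1}=J_k\cup\Big\{j:\ \max_{w\in\mathbb R^m}\frac{(X_j^TR_kw)^2}{\|R_kw\|_2^2}>2(1+\eta)\log(p/n)\Big\}.\tag{2.1}$$
After $K$ stages, regress $\tilde Y$ on the columns in $J_K$ and set to zero all fitted curves of norm at most $\eta$. This defines $\hat\beta$. Its active set is $\hat S$.

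**Remark 2.1.** *The maximum in (2.1) equals $X_j^TR_k(R_k^TR_k)^{-1}R_k^TX_j$. Each variable therefore receives its own weights over time, renewed at every stage. A stage costs one least squares fit and $O(npm)$ further operations.*

### *2.2. General curves*

Variables which have not been found act as noise for the others. For a set $A$ of curves, let $E_A=\int_Ab\otimes b\,d\nu(b)$ and
$$q_A(b)=\langle b,(\sigma^2I+E_A)^{-1}b\rangle=\sup_{w\in L^2}\Big\{2\langle w,b\rangle-\sigma^2\|w\|^2-\int_A\langle w,b'\rangle^2d\nu(b')\Big\}.\tag{2.2}$$
This is the best signal-to-noise ratio that a weighting of the time-points can give to $b$ while the curves in $A$ remain in the residual. We call $A$ *masking* if
$$\gamma\,q_A(b)\le1\quad\text{for all }b\in A.$$

Let $q_A^m$ be the supremum in (2.2) over the range of $P_m$. Starting from the set $A_0^{m,\eta}$ of all curves, define
$$A_{k+1}^{m,\eta}=\big\{b:\ \gamma\,q^m_{A_k^{m,\eta}}(b)\le1+\eta\big\}.$$

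**Proposition 2.1.** *Assume (RC4). The sets $A_K^{m,\eta}$ decrease as $K\uparrow\infty$, $m\uparrow\infty$ and $\eta\downarrow0$. Their intersection $\mathcal A_\gamma$ is the largest masking set. It decreases in $\gamma$, and $\nu(\mathcal A_\gamma)\to0$ as $\gamma\to\infty$.*

**Theorem 2.1.** *Assume (RC1)–(RC4) and fix $m$ and $K$. Let $S_K$ be the set of active variables with $\beta_j\notin A_K^{m,\eta}$. For all but countably many $\eta\in(0,\sigma/\sqrt\gamma)$,*
$$|\hat S\,\triangle\,S_K|=o_P(s),\qquad \sum_{j=1}^p\big\|\hat\beta_j-1_{\{j\in S_K\}}P_m\beta_j\big\|^2=o_P(s).$$

Proofs are given in Appendix A.2. As the tuning is refined, the estimator finds a fraction $1-\nu(\mathcal A_\gamma)$ of the active variables with $o_P(s)$ false positives. Its loss $\|\hat\beta-\beta\|^2/s$ approaches
$$\mathcal R(\gamma)=\int_{\mathcal A_\gamma}\|b\|^2d\nu(b).$$
Neither limit depends on $\Sigma$.

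## 3. Optimality under staggered onsets

We say that $\nu$ has *onset density* $\pi$ if it is the law of
$$b(t)=g(t-\tau)1_{\{t\ge\tau\}},\qquad0\le t\le1,$$
where $\tau$ has the bounded density $\pi$ on $[0,1]$ and the random shape $g$ is independent of $\tau$. Apart from (RC4), the law of $g$ is arbitrary. Effects may jump, oscillate, persist or die out.

We call $\gamma$ *regular* if it is a continuity point of $\gamma\mapsto\nu(\mathcal A_\gamma)$. This excludes at most countably many values. Let $\beta^{\rm vis}$ be obtained from $\beta$ by deleting the curves which lie in $\mathcal A_\gamma$.

**Theorem 3.1.** *Assume (RC1)–(RC4). Suppose that $\nu$ has a nondecreasing onset density, for instance the uniform one, and that $\gamma$ is regular.*

*(a) The posterior mean $\hat\beta^{\rm Bayes}$ satisfies $\mathbb E\|\hat\beta^{\rm Bayes}-\beta^{\rm vis}\|^2=o(s)$. In particular,*
$$\inf_{\check\beta}\ s^{-1}\,\mathbb E\|\check\beta-\beta\|^2\longrightarrow\mathcal R(\gamma),$$
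*where the infimum is over all estimators, including those which know $s,\sigma,\Sigma$ and $\nu$.*

*(b) Any data-dependent list of at most $O(s)$ variables contains, in expectation, only $o(s)$ active variables with $\beta_j\in\mathcal A_\gamma$.*

*(c) Let $\epsilon>0$. Take $m$ and $K$ large enough, and $\eta$ small enough and outside a countable set. With probability tending to one,*
$$\|\hat\beta-\hat\beta^{\rm Bayes}\|^2\le\epsilon s,$$
*and $\hat S$ differs from the active set of $\beta^{\rm vis}$ in at most $\epsilon s$ variables.*

Unlimited computation thus improves neither estimation nor selection. By a diagonal argument, slowly varying tuning parameters give (c) with $\epsilon\to0$, still in polynomial time.

Part (c) follows from (a), Proposition 2.1 and Theorem 2.1. Parts (a) and (b) follow from the next two statements, in which
$$f(A)=\log\det(I+\sigma^{-2}E_A).$$

**Proposition 3.1.** *Assume (RC1)–(RC4). If*
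$$\int_0^\infty f(\mathcal A_\gamma)\,d\gamma\le1,\tag{3.1}$$
*then (a) and (b) hold at every regular $\gamma$.*

**Proposition 3.2.** *If $\nu$ satisfies (RC4) and has a nondecreasing onset density, then (3.1) holds.*

Proofs are given in Appendix A.2. In units of $s\log(p/s)$, the integral in (3.1) bounds the information that the observations accumulate about $\beta$. Identifying the active set requires one unit. A better estimator at some sample size would make further observations more predictable and push the bound below one, which is impossible.

### *3.1. Other onset densities*

For general $\pi$, the price of computation is at most a factor in sample size that depends on $\pi$ alone.

**Corollary 3.1.** *Assume (RC1)–(RC4), and let $\nu$ have an onset density with $\pi(\tau)\le\Lambda\pi(\tau')$ for all $\tau\le\tau'$. Let $\gamma'>\Lambda\gamma$. Then any data-dependent list of $O(s)$ variables contains, in expectation, only $o(s)$ active variables with $\beta_j\in\mathcal A_{\gamma'}$.*

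A proof is given in Appendix A.2. Whatever any method can select from $n$ observations, stagewise smoothing selects from slightly more than $\Lambda n$. The factor is the same for all noise levels and shapes.

## 4. Examples

### *4.1. Constant effects*

Let all active curves equal one. Then $\mathcal A_\gamma$ has full measure for $\gamma\le1+\sigma^2$ and measure zero otherwise. This is the threshold of [17]. The integral in (3.1) equals $(1+\sigma^2)\log(1+\sigma^{-2})$, which is the ratio of the two thresholds quoted in the Introduction. It is unbounded as $\sigma\to0$, so the estimator is not optimal without some assumption on $\nu$.

### *4.2. Effects which switch on*

Let $b_\tau=1_{[\tau,1]}$ with $\tau$ uniform. By the proof of Proposition 3.2, $\mathcal A_\gamma$ has the form $A=\{\tau\ge1-\ell\}$. Substituting $W(\tau)=\int_\tau^1w$ in (2.2) gives the Green function of $-\sigma^2W''+W$ with $W'(1-\ell)=W(1)=0$:
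$$q_A(b_\tau)=\frac{\cosh((\tau-1+\ell)/\sigma)\,\sinh((1-\tau)/\sigma)}{\sigma\cosh(\ell/\sigma)},\qquad\tau\ge1-\ell.$$
Its maximum over $\tau$ is $\tanh(\ell/\sigma)/\sigma$.

For $\gamma\le\sigma\coth(1/\sigma)$, no method therefore finds a positive fraction of the active variables. For larger $\gamma$, the smallest possible fraction of missed variables and the Bayes risk are
$$\ell=\sigma\,{\rm artanh}(\sigma/\gamma),\qquad\mathcal R(\gamma)=\ell^2/2.$$

For small $\sigma$, about $2\sigma s\log(p/s)$ observations are necessary and sufficient. With $\sigma=0.05$ and $\gamma=0.075$, the first stage finds 2.7% of the active variables in the limit. Further stages raise this to the optimal 96.0%. With constant effects, the estimator would find nothing until the sample is thirteen times as large.

## 5. Discussion

Smoothing over time does more than reduce variance. The earliest effects meet little interference and are found first, and removing them uncovers the next ones. Theorem 3.1 says that this process stops only where every other method stops too. Section 4.2 shows that the later stages can account for almost all of the gain, which gives theoretical support to the use of several stages suggested in [13].

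The results have limits. Optimality is with respect to the average over $\nu$, and selection is exact only up to $o(s)$ variables. We give no finite sample bounds, and the asymptotics require $\log(p/s)$ to be large compared with $m$. Non-Gaussian or time-varying designs, dependent errors and a diverging signal-to-noise ratio are not covered.

## Appendix A: Proofs

### *A.1. Regularity Conditions*

Limits are taken as $p\to\infty$. The law $\nu$ and the positive constants $\gamma,\sigma,\kappa,M$ are fixed. Design, errors and curves are independent.

(RC1) **Dimensions.** $s\to\infty$, $\rho:=s/p\to0$, $N\to\infty$ and $n\sim2\gamma s\log(p/s)$.

(RC2) **Design.** The rows of $X$ are i.i.d. $N(0,\Sigma)$, where $\Sigma$ has unit diagonal and eigenvalues in $[1/\kappa,\kappa]$.

(RC3) **Errors.** The errors are i.i.d. $N(0,v)$ with $v\sim\sigma^2sN$.

(RC4) **Curves.** Variables are active independently with probability $\rho$, and the active curves are i.i.d. with law $\nu$. They are Riemann integrable, bounded by $M$, and almost surely nonzero in $L^2$.

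A curve may carry a label, such as the pair $(\tau,g)$. Sets of curves are then measurable sets of labels.

### *A.2. Proofs*

We write $S$ for the active set and $C$ for constants which do not depend on $p$.

**Proof of Proposition 2.1**

The map $A\mapsto\{b:\gamma q_A^m(b)\le1+\eta\}$ is increasing in $A$ and $\eta$, and decreasing in $m$ and $\gamma$. Induction over $k$ gives the monotonicity statements. It also shows that every masking set is contained in every $A_k^{m,\eta}$.

Conversely, let $b\in\mathcal A_\gamma$ and let $w$ be a dyadic step function. For large $m$, the expression in braces in (2.2), with $A=A_k^{m,\eta}$, is at most $(1+\eta)/\gamma$. By dominated convergence, it is at most $1/\gamma$ for $A=\mathcal A_\gamma$. Such $w$ are dense, so $\mathcal A_\gamma$ is masking.

Finally, $q_A(b)\ge\|b\|^2/(\sigma^2+M^2)$ for every $A$, which gives $\nu(\mathcal A_\gamma)\to0$. □

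We have $\tilde Y=X\tilde B+\tilde\varepsilon$, where $\tilde\varepsilon$ has i.i.d. $N(0,v/N)$ entries. The rows $\tilde b_j$ of $\tilde B$ have norm at most $M$. Riemann integrability gives
$$\mathbb E\sum_j\|\tilde b_j-P_m\beta_j\|^2=o(s).\tag{A.1}$$

Call a random $p\times m$ matrix $U$ *negligible* if $\sum_j(\|U_j\|-\zeta)_+^2=o_P(s)$ for every $\zeta>0$. In that case only $o_P(s)$ rows have norm above any fixed $\zeta$, and $\|U_J\|_F^2=o_P(s)$ for any random set $J$ of $O_P(s)$ rows. Sums of negligible matrices are negligible.

The following lemma says that a typical column is affected by at most one active variable. Let $u(j)\in S$ maximize $|\Sigma_{ju}|$ over $u\in S$. Note that $u(j)=j$ for $j\in S$.

**Lemma A.1.** *Fix a set $A$ of curves, and let $\tilde B_A$ retain only the rows of $\tilde B$ with $\beta_j\in A$. Put $V=\Sigma\tilde B_A$ and $V'_j=\Sigma_{j,u(j)}(\tilde B_A)_{u(j)}$. Then $V-V'$ is negligible. Moreover, for each $c>0$, only $o_P(s)$ indices $j$ have $|\Sigma_{ju}|>c$ for two or more $u\in S$.*

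*Proof.* Split $\Sigma=\Sigma^>+\Sigma^\le$ according to whether an entry exceeds $c$ in absolute value. Each row of $\Sigma^>$ has at most $L=\kappa^2/c^2$ nonzero entries, so $\|\Sigma^\le\|\le\kappa+L$.

The expected number of rows in which two of these entries belong to active variables is at most $pL^2\rho^2=o(s)$. On such rows, $\|(\Sigma^>\tilde B_A)_j-V_j'\|\le(L+1)M$. On all other rows this norm is at most $cM$.

Next, $\|\Sigma^\le\mathbb E\tilde B_A\|_F^2\le(\kappa+L)^2p\rho^2M^2=o(s)$. Let $U=\Sigma^\le(\tilde B_A-\mathbb E\tilde B_A)$. The rows of $\tilde B_A$ are independent and $\sum_u\Sigma_{ju}^2\le\kappa^2$, so
$$\mathbb E\|U_j\|^4\le C(\rho c^2+\rho^2),$$
with $C$ independent of $c$. Take $cM\le\zeta/2$ and use $(x-\zeta/2)_+^2\le4x^4/\zeta^2$. This gives
$$\limsup_p\ s^{-1}\,\mathbb E\sum_j(\|V_j-V_j'\|-\zeta)_+^2\le Cc^2/\zeta^2.$$
Now let $c\downarrow0$. □

**Proof of Theorem 2.1**

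Write $A_k=A_k^{m,\eta}$ and $S_k=\{j\in S:\beta_j\notin A_k\}$. On $\mathbb R^m$ put
$$\Gamma_k=\sigma^2I+P_mE_{A_k}P_m,\qquad|z|_k^2=\gamma z^T\Gamma_k^{-1}z,$$
so that $|P_mb|_k^2=\gamma q_{A_k}^m(b)$. This quantity is nonincreasing in $\eta$. The sets $\{b:|P_mb|_k^2=1+\eta\}$ are therefore disjoint for different $\eta$. Excluding countably many $\eta$, we may assume that they are $\nu$-null for all $k$ and $m$.

Fix $c\in(0,1)$ with
$$cM\sqrt\gamma/\sigma<\sqrt{1+\eta}-\sqrt{1+\eta/2}.\tag{A.2}$$
For a set $F$ of variables, let $F^+=\{j:|\Sigma_{ju}|>c\text{ for some }u\in F\}$. Then $|F^+|\le L|F|$ with $L=\kappa^2/c^2$.

The singular values of an $n\times d$ standard Gaussian matrix, $d\le n$, are within $\sqrt d+x$ of $\sqrt n$ with probability at least $1-2e^{-x^2/2}$ [2]. Combine this with a union bound, using $|S^+|=O_P(s)=o_P(n)$. For a small constant $c'>0$, with probability tending to one,
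$$\|X_F\|^2\le Cn\ \text{ for all }|F|\le s,\qquad X_J^TX_J\succeq (n/C)I\ \text{ for all }J\text{ with }|J\setminus S^+|\le c's.\tag{A.3}$$

We prove by induction that
$$|S_k\setminus J_k|+|J_k\setminus S_k^+|=o_P(s).\tag{A.4}$$
For $k=0$ these sets are empty. Assume (A.4) for $k$, and take $V$ and $V'$ from Lemma A.1 with $A=A_k$.

*Step 1: the ideal residual.* Let $R^*=X\tilde B_{A_k}+\tilde\varepsilon$. Given $\beta$, its rows are i.i.d. $N(0,\Gamma)$ with $\Gamma=(v/N)I+\tilde B_{A_k}^TV$. Lemma A.1, (A.1) and the law of large numbers give $\Gamma/s\to\Gamma_k$ in probability. The same limit holds for $\hat\Gamma/s$, where $\hat\Gamma=R^{*T}R^*/n$.

Gaussian regression of $X$ on $R^*$ gives
$$Z^*:=X^TR^*/n=V\Gamma^{-1}\hat\Gamma+G.$$
Given $\beta$ and $R^*$, the row $G_j$ is $N(0,v_j\hat\Gamma/n)$ with $v_j\le1$. Since $\|V\|_F^2=O_P(s)$, the matrix $Z^*-V'-G$ is negligible.

Uniformly in $j$, we have $|G_j|_k^2\le(1+o_P(1))\chi_j^2/(2\log(p/s))$, where each $\chi_j^2$ has the $\chi^2_m$ law given $\beta$. Also
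$$\mathbb E\big[\chi_j^2\,1\{\chi_j^2>(2+\eta/2)\log(p/s)\}\big]=o(\rho).$$
Markov's inequality yields
$$\sum_j|G_j|_k^2\,1\{|G_j|_k^2>1+\eta/2\}=o_P(s),\qquad\sum_{j\in S^+}|G_j|_k^2=o_P(s).\tag{A.5}$$

*Step 2: the actual residual.* Let $J=J_k$, and let $\Pi$ project onto the span of $X_J$. The rows of $V'$ are bounded. By the last part of Lemma A.1, they vanish on $S_k^+$ with $o_P(s)$ exceptions. Hence (A.4) and (A.5) give $\|Z_J^*\|_F^2=o_P(s)$, and (A.3) gives
$$\|\Pi R^*\|_F^2\le Cn\|Z_J^*\|_F^2=o_P(ns).$$

Write
$$\tilde Y=\sum_{j\in S_k\cap J}X_j\tilde b_j^T+H+R^*,\qquad H=\sum_{j\in S_k\setminus J}X_j\tilde b_j^T.$$
By (A.3) and (A.4), $\|H\|_F^2=o_P(ns)$. Therefore
$$\|R_k-R^*\|_F^2=\|(I-\Pi)H-\Pi R^*\|_F^2=o_P(ns).\tag{A.6}$$
Let $\hat b_j$ be the least squares coefficients on $J$, extended by zero. In the same way,
$$\sum_j\|\hat b_j-1_{\{j\in S_k\}}\tilde b_j\|^2\le\frac Cn\|\Pi(H+R^*)\|_F^2+M^2|S_k\setminus J|=o_P(s).\tag{A.7}$$

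*Step 3: the next selection.* Let $Z=X^TR_k/n$. By (A.6), $R_k^TR_k/(ns)\to\Gamma_k$ in probability. Since $\log(p/n)\sim\log(p/s)$, the test in (2.1) reads
$$(1+o_P(1))|Z_j|_k^2>1+\eta,$$
uniformly in $j$. By (A.3) and (A.6), $\|(Z-Z^*)_F\|_F^2=o_P(s)$ uniformly over $|F|\le s$. Thus, for each $\zeta>0$, we have $|Z_j-V_j'-G_j|_k\le\zeta$ for all but $o_P(s)$ indices.

For $j\notin S^+$ we have $|V_j'|_k\le cM\sqrt\gamma/\sigma$. By (A.2) and (A.5), only $o_P(s)$ such indices pass the test.

For $j\in S^+$, (A.5) gives $|Z_j-V_j'|_k\le2\zeta$ with $o_P(s)$ exceptions. Fix $\epsilon>0$. By the choice of $\eta$ and by (A.1), we can choose $\zeta$ such that, with probability tending to one, all but $\epsilon s$ active variables $u$ satisfy
$$|\tilde b_u|_k>\sqrt{1+\eta}+3\zeta\ \text{ if }u\in S_{k+1},\qquad|\tilde b_u|_k<\sqrt{1+\eta}-3\zeta\ \text{ otherwise}.$$
If $j\in S_{k+1}\setminus S_k$, then $V_j'=\tilde b_j$, and $j$ passes the test. If $j\in S^+\setminus S_{k+1}^+$, then $u(j)\notin S_{k+1}$ and $|V_j'|_k\le|\tilde b_{u(j)}|_k$, so $j$ fails. These conclusions have at most $L\epsilon s+o_P(s)$ exceptions. As $\epsilon$ is arbitrary, (A.4) holds for $k+1$.

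Finally, apply (A.7) with $k=K$, together with (A.1). Every curve outside $A_K$ has $\|P_mb\|>\sigma/\sqrt\gamma>\eta$. Thresholding at $\eta$ therefore makes only $o_P(s)$ wrong decisions, and both claims follow. □

**Proof of Proposition 3.1**

*Part (a).* Let $B$ be the $p\times N$ matrix $(\beta_j(t_r))$. We identify its rows with step functions. This changes $\beta$, and hence its posterior mean, by $o(s)$ in expected squared norm.

Let $\hat B_i$ be the posterior mean of $B$ given the first $i$ observations, that is, the first $i$ rows of the design with their responses at all times. Put
$$Q_i=\frac1{sN}\,\mathbb E\big[(B-\hat B_i)^T\Sigma(B-\hat B_i)\big].$$
We regard $Q_i$ as an operator on the step functions in $L^2[0,1]$. It decreases in $i$ and has bounded trace. In the positive semidefinite order, it is at most the corresponding operator of any other estimator based on $i$ observations. For $x>0$ and $i=\lfloor2xs\log(p/s)\rfloor$, define
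$$r_p(x)={\rm tr}\,Q_i,\qquad f_p(x)=\log\det\big(I+(sN/v)Q_i\big).$$

*Step 1: comparison with the stagewise estimator.* Fix $x$ and $\epsilon>0$. Apply the estimator to these $i$ observations, and replace it by zero if $\|\hat\beta\|^2>4M^2s$. Its loss divided by $s$ is then uniformly integrable. By Theorem 2.1 and Proposition 2.1, its error is arbitrarily close, in mean square relative to $s$, to the matrix $B_{\mathcal A_x}$ which retains only the curves in $\mathcal A_x$.

The rows of $B_{\mathcal A_x}$ are i.i.d. with mean of norm $O(\rho)$, and $\Sigma$ has unit diagonal and bounded norm. Hence
$$(sN)^{-1}\,\mathbb E[B_{\mathcal A_x}^T\Sigma B_{\mathcal A_x}]\to E_{\mathcal A_x}$$
in trace norm. By the Cauchy–Schwarz inequality, we can tune the estimator so that its error operator $\tilde Q\succeq Q_i$ is eventually within $\epsilon$ of $E_{\mathcal A_x}$ in trace norm.

Concavity of the log-determinant gives
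$$\log\det(I+\sigma^{-2}Q_i)+\frac{{\rm tr}(\tilde Q-Q_i)}{\sigma^2+\|\tilde Q\|}\le\log\det(I+\sigma^{-2}\tilde Q).$$
The right side is Lipschitz in the trace norm. Letting $\epsilon\downarrow0$, we obtain
$$\limsup_p\Big\{f_p(x)+\frac{(\mathcal R(x)-r_p(x))_+}{\sigma^2+M^2}\Big\}\le f(\mathcal A_x).\tag{A.8}$$

*Step 2: an upper bound on the information.* Let $\mathcal I_p(\bar x)$ be the mutual information between $\beta$ and the first $\lfloor2\bar xs\log(p/s)\rfloor$ observations, divided by $s\log(p/s)$.

Predict the response vector of observation $i+1$ from its covariates and $\hat B_i$. The prediction error has covariance $vI+sNQ_i$. Gaussian laws maximize entropy for a given covariance, so this observation adds at most $\frac12\log\det(I+(sN/v)Q_i)$ to the mutual information. By the chain rule,
$$\mathcal I_p(\bar x)\le\int_0^{\bar x}f_p(x)\,dx.\tag{A.9}$$

*Step 3: a lower bound on the information.* Compute $\hat S$ from the same observations, and replace it by the empty set if $|\hat S|>2s$. Put
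$$a=\mathbb E|\hat S\cap S|/s,\qquad a'=\mathbb E|\hat S|/p\le2\rho.$$
The indicators $1_{\{j\in S\}}$ are independent, and relative entropy is jointly convex. The mutual information is therefore at least
$$\sum_jI\big(1_{\{j\in S\}};1_{\{j\in\hat S\}}\big)\ge s\,{\rm KL}\big({\rm Ber}(a)\,\|\,{\rm Ber}(a')\big)\ge s\Big(a\log\frac1{2\rho}-\log2\Big).$$
Theorem 2.1 and Proposition 2.1 now give
$$\liminf_p\mathcal I_p(\bar x)\ge1-\nu(\mathcal A_{\bar x}).\tag{A.10}$$

*Step 4: conclusion.* Integrate (A.8), using Fatou's lemma for bounded functions. With (A.9), (A.10) and (3.1), we find
$$\limsup_p\int_0^{\bar x}(\mathcal R(x)-r_p(x))_+\,dx\le(\sigma^2+M^2)\,\nu(\mathcal A_{\bar x}).$$
The left side increases with $\bar x$ and the right side tends to zero. Hence the left side vanishes for every $\bar x$.

At a regular $\gamma$ the function $\mathcal R$ is continuous. Since ${\rm tr}\,Q_i$ decreases in $i$, a deficit at sample size $n$ would persist on an interval to the right of $\gamma$. It follows that $\liminf_p{\rm tr}\,Q_n\ge\mathcal R(\gamma)$.

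Now take the estimator of Step 1 for all $n$ observations. By orthogonality of the posterior mean,
$$s^{-1}\,\mathbb E\|\hat\beta-\hat\beta^{\rm Bayes}\|^2\le\kappa\,{\rm tr}(\tilde Q-Q_n)+o(1)\le\kappa\epsilon+o(1).$$
The tuning can also make $s^{-1}\mathbb E\|\hat\beta-\beta^{\rm vis}\|^2$ arbitrarily small. This proves (a).

*Part (b).* Let $F$ be the list, which may be randomized. Choose a regular $\gamma'>\gamma$ and add $n'\sim2(\gamma'-\gamma)s\log(p/s)$ new observations, with design $X'$ and smoothed responses $\tilde Y'$. Put
$$U_j=1_{\{j\in F\}}\,X_j'^T\tilde Y'/n'.$$
Given $\beta$ and $F$, these rows have means $1_{\{j\in F\}}(\Sigma\tilde B)_j$. Their total conditional variance has expectation $O(s^2/n')$. Hence $\mathbb E\|U\|^2=O(s)$.

The step functions $U_j$ are computed from the enlarged sample, so $U$ is orthogonal to the error of its posterior mean. Part (a) at $\gamma'$ gives
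$$\mathbb E\sum_{j\in F\cap S:\ \beta_j\in\mathcal A_{\gamma'}}\big\langle(\Sigma\tilde B)_j,P_m\beta_j\big\rangle=o(s).$$
Row $j$ of $(\Sigma-I)\tilde B$ is independent of $\beta_j$, so
$$\mathbb E\sum_{j\in S}\|(\Sigma\tilde B)_j-\tilde b_j\|^2=\rho\,\mathbb E\|(\Sigma-I)\tilde B\|_F^2=o(s).$$
Using also (A.1), we may replace each inner product above by $\|P_m\beta_j\|^2$. For every $\zeta>0$, the expected number of active $j\in F$ with $\beta_j\in\mathcal A_\gamma$ is thus at most
$$s\,\nu(\|P_mb\|\le\zeta)+s\,\nu(\mathcal A_\gamma\setminus\mathcal A_{\gamma'})+o(s).$$
Let $\zeta\downarrow0$, $m\uparrow\infty$ and $\gamma'\downarrow\gamma$. □

**Proof of Proposition 3.2**

*Step 1: a delayed masking set is masking.* Let $D_h$ delay a curve by $h$ and truncate it at time one. It is a contraction of $L^2[0,1]$. Put $A=\mathcal A_\gamma$ and
$$A^h=\{(\tau+h,g):(\tau,g)\in A,\ \tau+h\le1\}.$$
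Since $\pi$ is nondecreasing,
$$\int_{A^h}\langle w,b'\rangle^2d\nu(b')\ge\int_A\langle D_h^*w,b'\rangle^2d\nu(b').$$
Also $\|w\|\ge\|D_h^*w\|$. By (2.2), it follows that
$$q_{A^h}(D_hb)\le q_A(b)\le1/\gamma\qquad\text{for }b\in A.$$
Thus $A^h$ is masking, and $A^h\subset A$ by maximality. For each $g$, the set $\{\tau:(\tau,g)\in A\}$ is therefore an interval ending at one. Consequently the sets $A^h$ decrease in $h$, with
$$\nu(A^h\setminus A^{h+\delta})\le\|\pi\|_\infty\delta,\qquad\nu(A^1)=0.$$

*Step 2: comparing two sample sizes.* Let $\gamma'>\gamma$ and $F_h=\mathcal A_{\gamma'}\cup A^h$. As $h$ runs from zero to one, $F_h$ shrinks from $\mathcal A_\gamma$ to $\mathcal A_{\gamma'}$, up to a null set. By Step 1,
$$\sigma^2I+E_{F_h}\preceq(1+C\delta)(\sigma^2I+E_{F_{h+\delta}}),\qquad C=M^2\|\pi\|_\infty/\sigma^2.$$
Together with concavity of the log-determinant, this gives
$$f(F_h)-f(F_{h+\delta})\le\int_{F_h\setminus F_{h+\delta}}q_{F_{h+\delta}}\,d\nu\le(1+C\delta)\int_{F_h\setminus F_{h+\delta}}q_{F_h}\,d\nu.$$
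The domain of integration lies in $A^h$, where $q_{F_h}\le q_{A^h}\le1/\gamma$. Sum over a partition of $[0,1]$ with mesh $\delta\downarrow0$ to obtain
$$\gamma\,\{f(\mathcal A_\gamma)-f(\mathcal A_{\gamma'})\}\le\nu(\mathcal A_\gamma)-\nu(\mathcal A_{\gamma'}).\tag{A.11}$$

*Step 3: the area.* The function $\gamma\mapsto f(\mathcal A_\gamma)$ decreases to zero. Summation by parts and (A.11) give, for every $\delta>0$,
$$\int_\delta^\infty f(\mathcal A_\gamma)\,d\gamma\le\delta\sum_{i\ge1}f(\mathcal A_{i\delta})=\sum_{i\ge1}i\delta\,\{f(\mathcal A_{i\delta})-f(\mathcal A_{(i+1)\delta})\}\le\nu(\mathcal A_\delta)\le1.$$
Let $\delta\downarrow0$. This also completes the proof of Theorem 3.1. □

**Proof of Corollary 3.1**

Put $\underline\pi(\tau)=\inf_{\tau'\ge\tau}\pi(\tau')$. This function is nondecreasing, and $\pi/\Lambda\le\underline\pi\le\pi$. Let $\underline\nu$ be the corresponding measure on curves, and let $a$ be its total mass.

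Mark each active variable independently with probability $\underline\pi(\tau)/\pi(\tau)\ge1/\Lambda$. Reveal the unmarked active variables with their curves, subtract their contributions and drop their columns. These columns can be simulated from the remaining ones. Any list based on the original data is therefore a randomized list based on the reduced data.

Conditionally on what was revealed, and outside an event of vanishing probability, the reduced model satisfies (RC1)–(RC4). Its parameters are asymptotically $as$, $\gamma/a$ and $\sigma^2/a$, and its curve law is $\underline\nu/a$. Its masking condition is $\gamma\underline q_A\le1$, where $\underline q_A$ is (2.2) with $\underline\nu$ in place of $\nu$. By adding observations, we may assume that the sample size is regular for this model and that still $\Lambda\gamma<\gamma'$.

Since $\underline\nu\ge\nu/\Lambda$, we have $\underline q_A\le\Lambda q_A$. Hence $\mathcal A_{\gamma'}$ is masking in the reduced model. By Theorem 3.1(b), the list contains in expectation $o(s)$ marked variables with curves in $\mathcal A_{\gamma'}$. Given the labelled curves, the marks are independent of the list. Counting the unmarked variables as well increases this expectation by a factor of at most $\Lambda$. □
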